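# Higher rho invariants of self-homotopy equivalences and nonrigidity of topological manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a closed oriented topological manifold $M$ of dimension $n\ge5$. Weinberger, Xie and Yu proved that the higher rho invariant of a homotopy equivalence $f\colon N\to M$ is additive on the structure group of $M$. We sharpen their theorem by determining, rationally, the exact extent to which this homomorphism depends on the map $f$ rather than on the manifold $N$ over the classifying space. In odd dimensions the answer is given by the surgery obstructions that vanish in a Witt group of singular forms. As an application, we settle the question left open in their work. For every $s\ge3$ and $k\ge2$ we construct a manifold of dimension $4k-1$ whose fundamental group is coarsely embeddable into Hilbert space and has $2^s-1$ orders of nontrivial torsion. Its algebraically reduced structure group has rank $2^s-1$, while its geometrically reduced structure group has rank one. This disproves a conjecture of Weinberger and Yu and shows that the lower bound of Chang and Weinberger is optimal.

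## 1 Introduction

The higher index of the signature operator is a homotopy invariant. A homotopy equivalence $f\colon N\to M$ supplies a reason for the indices of $N$ and $M$ to agree, and this reason is recorded by a secondary class, the higher rho invariant $\rho(f)$. The numerical rho invariants of Atiyah–Patodi–Singer and Cheeger–Gromov are attached to single manifolds, so the numbers they assign to $f$ depend only on $N$, $M$ and the identification of their fundamental groups. It is not clear whether $\rho(f)$ has the same property. This is what separates counting homotopy equivalences from counting manifolds, and the aim of this paper is to decide it.

Write $\mathcal S(M)$ for the topological structure group of $M$, and put $\Gamma=\pi_1M$. The main theorem of Weinberger, Xie and Yu [WXY] says that $\rho\colon\mathcal S(M)\to K_n(C^*_{L,0}(\widetilde M)^\Gamma)$ is a homomorphism. A self-homotopy equivalence of $M$ acts on $\mathcal S(M)$ by functoriality and also by composition. The two actions give quotients $\widetilde{\mathcal S}_{alg}(M)$ and $\widetilde{\mathcal S}_{geom}(M)$, and only the second distinguishes manifolds.

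Let $N_{\rm fin}(\Gamma)$ be the number of orders of nontrivial torsion elements of $\Gamma$. In dimension $4k-1\ge7$, it is proved in [WXY] that $\widetilde{\mathcal S}_{alg}(M)$ has rank at least $N_{\rm fin}(\Gamma)$ for a class of groups that includes all coarsely embeddable ones. Weinberger and Yu conjectured the same bound for $\widetilde{\mathcal S}_{geom}(M)$ and proved it for residually finite groups [WY, Section 3]. The obstacle identified in [WXY, Section 8] is the higher rho invariant of a self-homotopy equivalence.

Our main result (Theorem 4.2) determines the span of these invariants for every finitely presented group and every $n\ge5$. Call an even-dimensional surgery obstruction *absorbed* if it vanishes in the rational Witt group of possibly singular forms. Odd-dimensional obstructions all count as absorbed. We show that, modulo the image of the absorbed classes, the additive higher rho invariant is an invariant of the manifold $N$ over the classifying space. No smaller indeterminacy will do.

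We then show that absorbed classes can come from finite subgroups. This yields manifolds of every dimension $4k-1\ge7$, with $\Gamma$ coarsely embeddable and $N_{\rm fin}(\Gamma)$ arbitrarily large, such that
$$\operatorname{rank}\widetilde{\mathcal S}_{alg}(M)=N_{\rm fin}(\Gamma),\qquad \operatorname{rank}\widetilde{\mathcal S}_{geom}(M)=1$$
(Theorem 7.1). So the conjecture is false, even under the hypothesis of [WXY], and the bound one of Chang and Weinberger [CW] cannot be raised. The additivity theorem is an input to our arguments and is not reproved. Our refinement of it is rational, and says nothing about torsion in structure groups.

The higher rho invariant is due to Higson and Roe [HR], and to Zenobi [Z] for topological manifolds. Crowley and Macko [CM1] proved additivity for finite groups. Later work includes a differential geometric approach to additivity [JL], pairings with cyclic cohomology [PSZ], and a comparison of $K$- and $L$-spectra [LNS]; see also the survey [XY]. Closest to Theorem 4.2 are the absolute higher rho invariant of Weinberger [We] and the cut-and-paste results of Leichtnam, Lück and Kreck [LLK], which both assume a condition on the middle degree. Crowley and Macko [CM2] found even-dimensional manifolds on whose infinite structure sets the self-equivalences act transitively.

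Several of our tools are borrowed. Lemmas 3.3 and 4.1 adapt arguments of Wall [Wa] and Kreck [Kr], and Lemma 3.2 uses four squares in the manner of Zarhin's trick. The group in Section 5 is built on the finite field version of Baumslag's metabelian group [Ba]. The use of lamplighter operators that split into finite paths goes back to Grigorchuk–Żuk [GZ] and Dicks–Schick [DS]. Section 6 uses Higman's rope trick and Mihailova's fibre product.

Section 2 collects the results we quote. In Section 3 we define absorbed classes and realize them by self-homotopy equivalences. Section 4 proves the main theorem. In Section 5 we construct absorbed classes over a solvable group, and in Section 6 we embed such groups in a finitely presented group with a small $L$-group. Section 7 contains the application.

## 2 Preliminaries

In this section we fix notation and state the known results that we need. Manifolds are closed, connected and oriented unless they are cobordisms or neighborhoods. Homotopy equivalences preserve orientation, and $C^*$-completions are maximal. As in [WXY], structures are taken up to $h$-cobordism.

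For a finite complex $X$ with fundamental group $G$, there is a functorial exact sequence
$$L_{n+1}(\mathbb ZG)\xrightarrow{\ \mathscr S\ }\mathcal S_n(X)\longrightarrow\mathcal N_n(X)\cong H_n(X;\mathbb L_\bullet),$$
which is the surgery sequence when $X$ is a manifold of dimension $n\ge5$ [WXY, Section 3]. Let $\operatorname{Ind}\colon L_{n+1}(\mathbb ZG)\to K_{n+1}(C^*G)$ be the signature, and let $\partial$ be the boundary map of the analytic surgery sequence.

**Theorem 2.1** ([WXY, Theorems 4.40 and 6.10]). *The higher rho invariant is a natural homomorphism $\rho\colon\mathcal S_n(X)\to K_n(C^*_{L,0}(\widetilde X)^G)$. It satisfies $k_n\,\rho\circ\mathscr S=\partial\circ\operatorname{Ind}$, where $k_n$ is $1$ for even $n$ and $2$ for odd $n$.*

For finitely presented $G$, put $\mathcal K_n(G)=K_n(C^*_{L,0}(EG)^G)\otimes\mathbb Q$. This is a direct limit over finite subcomplexes of $BG$. The kernel of $\partial\colon K_{n+1}(C^*G)\otimes\mathbb Q\to\mathcal K_n(G)$ is the image of the assembly map from $K_{n+1}(BG)\otimes\mathbb Q$. A map $c\colon M\to BG$ gives a homomorphism
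$$\rho_G=\rho\circ c_*\colon\mathcal S(M)\to\mathcal K_n(G).$$

The group $\widetilde{\mathcal S}_{alg}(M)$ is the quotient of $\mathcal S(M)$ by the elements $[f]-u_*[f]$, where $u$ runs over the self-homotopy equivalences of $M$. The group $\widetilde{\mathcal S}_{geom}(M)$ is the quotient by the elements $[f]-[uf]$. The composition formula, recalled in [WXY, Section 8], reads
$$[uf]=u_*[f]+[u].\tag{2.1}$$

For a finite subgroup $S$, write $\operatorname{av}(S)=|S|^{-1}\sum_{\gamma\in S}\gamma$, and put $p_\gamma=\operatorname{av}(\langle\gamma\rangle)$.

**Theorem 2.2** ([WY, Theorem 1.4], [WXY, Theorem 8.8]). *Let $M$ have dimension $4k-1\ge7$, and let $\Gamma=\pi_1M$ be coarsely embeddable into Hilbert space. For nontrivial elements $\gamma$ of distinct finite orders, the classes $\partial[p_\gamma]$ are linearly independent in $\mathcal K_{4k-1}(\Gamma)$. Moreover, $\widetilde{\mathcal S}_{alg}(M)$ has rank at least $N_{\rm fin}(\Gamma)$.*

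Put $\mathcal L_j(G)=L_j(\mathbb ZG)\otimes\mathbb Q$. The space $\mathcal L_{2l}(G)$ is the rationalized Witt group of nonsingular $(-1)^l$-hermitian forms on finitely generated projective $\mathbb QG$-modules. A projection $e=e^*=e^2\in\mathbb QG$ defines a class $\langle e\rangle\in\mathcal L_0(G)$, given by the form $\xi^*\eta$ on $e\mathbb QG$. For a finite group $K$, the odd groups $\mathcal L_j(K)$ vanish and the multisignature identifies $\mathcal L_0(K)$ with $K_0(\mathbb RK)\otimes\mathbb Q$. For these facts see [R2, Section 22]. In particular there is an injection
$$\operatorname{ch}\colon\mathcal L_0(K)\to\mathbb RK/[\mathbb RK,\mathbb RK]$$
that sends the form $\lambda\,\xi^*\eta$ on $e\mathbb QK$ to $\operatorname{sign}(\lambda)e$, for $\lambda\in\mathbb Q^\times$.

## 3 Absorbed surgery obstructions

In this section we define absorbed classes and show that they are realized by self-homotopy equivalences.

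### 3.1 A Witt group of singular forms

Fix $l$. A *form* over $\mathbb QG$ is a $(-1)^l$-hermitian form, possibly singular, on a finitely generated projective right module.

**Definition 3.1.** Let $W_{2l}(G)$ be the rational vector space generated by the isometry classes of forms, subject to $[h\oplus h']=[h]+[h']$ and $[-h]=-[h]$. The space of *absorbed* classes is
$$\mathcal A_{2l}(G)=\ker\big(\mathcal L_{2l}(G)\to W_{2l}(G)\big).$$
In odd degrees we set $\mathcal A_j(G)=\mathcal L_j(G)$.

A form isometric to its negative has class zero. This applies to zero forms and to hyperbolic forms, so the map in the definition exists.

For the application we need a variant. A hermitian form is *admissible* if it becomes nonsingular under the augmentation $\mathbb QG\to\mathbb Q$. Using only admissible forms gives $W^{\rm ad}(G)$ and $\mathcal A^{\rm ad}(G)\subset\mathcal A_0(G)$. All these spaces are functorial in $G$.

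### 3.2 From rational to integral isometries

**Lemma 3.2.** *Let $x\in\mathcal A_{2l}(G)$. There are $(-1)^l$-quadratic forms $g,\nu,\nu_0$ on finitely generated free $\mathbb ZG$-modules such that*
$$g\oplus\nu\cong g\oplus\nu_0.$$
*Here $\nu$ and $\nu_0$ are nonsingular, $\nu$ represents a positive multiple of $x$, and $\nu_0$ represents $0\in L_{2l}(\mathbb ZG)$. If $x\in\mathcal A^{\rm ad}(G)$, then $g$ can be chosen admissible.*

*Proof.* Some positive multiple of $x$ is represented by a nonsingular quadratic form $\lambda$ over $\mathbb ZG$ for which there is an isometry $\lambda\oplus h\oplus z\cong h\oplus z'$ over $\mathbb QG$, with $z\cong-z$ and $z'\cong-z'$. Put $f=h\oplus(-h)\oplus z\oplus z'$. Both $f$ and $f\oplus\lambda\cong h\oplus(-h)\oplus z'\oplus z'$ are isometric to their negatives. Hence
$$f\oplus(-\lambda)\cong f\oplus\lambda.$$
By adding a form on a complementary module, we may assume that $f$ lives on a free module. In the admissible case we add the restriction of the standard positive form. After rescaling the basis, $f$ is the symmetrization of a quadratic form over $\mathbb ZG$.

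Let $\alpha$ be a rational isometry from $h_0=f\oplus(-\lambda)$ to $h_1=f\oplus\lambda$. Choose an even integer $d>0$ such that $\frac d2\alpha$ and $\frac d2\alpha^{-1}$ are integral. Multiplication by an integral quaternion of norm $d^2-1$ gives $J\in M_4(\mathbb Z)$ with $J^TJ=JJ^T=d^2-1$. On four copies of the underlying module, let $\alpha$ act diagonally, so that it commutes with $J$. Consider
$$\beta=\begin{pmatrix}d\alpha&J^T\\J&d\alpha^{-1}\end{pmatrix},\qquad
\beta^{-1}=\begin{pmatrix}d\alpha^{-1}&-J^T\\-J&d\alpha\end{pmatrix}.$$
Both matrices are integral, and the equation $\alpha^*h_1\alpha=h_0$ gives
$$\beta^*\big(h_1^{\oplus4}\oplus(-h_0)^{\oplus4}\big)\beta=h_0^{\oplus4}\oplus(-h_1)^{\oplus4}.$$

We check that $\beta$ also preserves the quadratic refinements. Let $\mu_i$ be the refinement of $h_i^{\oplus4}$. The discrepancy is an additive function with values in the kernel of symmetrization, which has exponent two. Its value on $(v,0)$ is
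$$\mu_1(d\alpha v)-d^2\mu_0(v)=4\big(\mu_1(\tfrac d2\alpha v)-\mu_0(\tfrac d2v)\big).$$
This is zero, since the bracket lies in that kernel. The same holds on $(0,v)$.

Thus, with $g_0=(f\oplus-f)^{\oplus4}$, we have $g_0\oplus(-\lambda)^{\oplus8}\cong g_0\oplus\lambda^{\oplus8}$ over $\mathbb ZG$. Take $g=g_0\oplus(-\lambda)^{\oplus8}$, $\nu=\lambda^{\oplus16}$ and $\nu_0=(\lambda\oplus-\lambda)^{\oplus8}$. ∎

### 3.3 Realization by self-homotopy equivalences

Let $M_0$ be a smooth manifold of dimension $2l-1\ge5$ with fundamental group $G$. A *cobordism of type $g$* on $M_0$ is a cobordism $V$ built from $M_0$ by attaching $l$-handles, together with framed immersed $l$-spheres. These are required to form a basis of $H_l(V,M_0;\mathbb ZG)$, and to have the intersection and self-intersection numbers prescribed by the quadratic form $g$.

The construction in [Wa, Theorem 5.8] produces such a cobordism for every $g$. Nonsingularity of $g$ is used there only to show that the far end is homotopy equivalent to $M_0$, in which case it represents $\mathscr S(g)$.

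**Lemma 3.3.** *If $V$ and $V'$ have isometric types, then their far ends are $h$-cobordant over $BG$.*

*Proof.* Let $\beta\colon(F,g)\to(F',g')$ be the isometry, and put $Z=-V\cup_{M_0}V'$. This is built from the far end $M_1$ of $V$ by attaching $l$-handles, and $H_l(Z,M_1;\mathbb ZG)=F^*\oplus F'$.

Intersections and self-intersections vanish on the graph of $\beta$. So a basis of the graph is represented by disjoint framed embedded spheres [Wa, Theorem 5.2]. Let $Z'$ be the result of surgery on them. As $l\ge3$, the fundamental groups of $Z'$ and of both its ends are $G$. The homology of $(Z',M_1)$ with $\mathbb ZG$ coefficients is that of
$$F\xrightarrow{\ v\mapsto(-gv,\,\beta v)\ }F^*\oplus F'\xrightarrow{\ (\phi,v')\mapsto\phi+\beta^*g'v'\ }F^*.$$
The first map records the classes of the spheres and the second records intersections with them. This sequence is short exact, so $Z'$ is an $h$-cobordism. ∎

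**Proposition 3.4.** *Let $G$ be finitely presented, $n\ge5$, and $x_1,\dots,x_j\in\mathcal A_{n+1}(G)$. There is a smooth $n$-manifold $M$ with $\pi_1M=G$ that has self-homotopy equivalences $u_i$ over $BG$ with $[u_i]=\mathscr S(\nu_i)$, where $\nu_i$ represents a positive multiple of $x_i$. If $n=4k-1$ and all $x_i$ lie in $\mathcal A^{\rm ad}(G)$, we can arrange that $H^{4i}(M;\mathbb Q)=0$ for all $i>0$.*

*Proof.* Let $Y_0\subset\mathbb R^{n+1}$ be a smooth regular neighborhood of a finite $2$-complex with fundamental group $G$, and put $M_0=\partial Y_0$.

The case $n=2l$ is classical. The cobordism that realizes $\nu_i$ by a structure $M_i\to M_0$ [Wa, Theorem 6.5] has middle level $M_0\#r(S^l\times S^l)\cong M_i\#r(S^l\times S^l)$. We may use the same $r$ for all $i$, and take this manifold as $M$.

Now let $n=2l-1$. Apply Lemma 3.2 to each $x_i$. By taking a direct sum we may use the same $g$ for all $i$. Let $M$ be the far end of a cobordism $V$ of type $g$ on $M_0$. Fix $i$, and stack on $V$ a cobordism of type $\nu$ or of type $\nu_0$. Call the far ends $M_\nu$ and $M_{\nu_0}$. The stacked cobordisms have types $g\oplus\nu$ and $g\oplus\nu_0$, so $M_\nu$ is $h$-cobordant over $BG$ to $M_{\nu_0}$. The latter is $h$-cobordant over $BG$ to $M$, because $\mathscr S(\nu_0)=0$. Extending the structure $M_\nu\to M$ across these $h$-cobordisms gives $u_i$.

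Finally, let $l=2k$ and let $g$ be admissible. The manifold $Y=Y_0\cup V$ has boundary $M$, and is homotopy equivalent to a $2$-complex with $2k$-cells attached. For $0<4i<n$, consider the rational exact sequence
$$H^{4i}(Y,M)\to H^{4i}(Y)\to H^{4i}(M)\to H_{4k-4i-1}(Y)=0.$$
The second term vanishes unless $4i=2k$. In that degree the first map is the augmentation of $g$, which is invertible. ∎

## 4 Higher rho invariants of self-homotopy equivalences

In this section we prove that absorbed classes account for the higher rho invariants of all self-homotopy equivalences. Let $M$ have dimension $n\ge5$, let $c\colon M\to BG$ be a map, and let $u$ be a self-homotopy equivalence with $cu\simeq c$. The mapping torus $T_u$ is a Poincaré complex over $BG$, so it has a symmetric signature $\sigma(T_u)\in\mathcal L_{n+1}(G)$.

**Lemma 4.1.** *The class $\sigma(T_u)$ is absorbed.*

*Proof.* We may assume $n=2l-1$. We use Ranicki's symmetric complexes, bounded and finitely generated projective over $\mathbb QG$, with all degrees lowered by $l$. Since $2$ is invertible, their structures may be taken strictly symmetric. A null-cobordism $D$ of a Poincaré complex $C$ is described by its intersection form, a chain map with components $h_j\colon D_j\to(D_{-j})^*$. We need two standard facts [R1, Sections 3 and 4].

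1. Surgery on $E\to D$ does not change the boundary $C$. It replaces $D_j$ by $D_j\oplus E_{j-1}\oplus(E_{-j-1})^*$, and adds to each $h_j$ an isomorphism, which for $j=0$ is a hyperbolic form.
2. If $D\cup_C-D'$ is null-cobordant, then $D'$ is homotopy equivalent to the result of a surgery on $D$.

Call $D$ *connective* if $H_j(D)=0$ for $j<0$. Surgery on the subcomplex of negative degrees makes any $D$ connective. For connective $D$, choose a surjection from a finitely generated projective module onto $H_0(D)$, and let $\omega(D)\in W_{2l}(G)$ be the class of the pulled back intersection form. Two such surjections become isomorphic after extension by zero, as in Schanuel's lemma. So $\omega(D)$ is well defined and homotopy invariant.

We claim that $\omega(D)=\omega(D')$ if $D$ and $D'$ in (2) are connective. Choose $D$ with $D_j=0$ for $j<0$, and take $D'$ to be the result of the surgery. By (1), $h_1'$ is surjective and $[h_0']=[h_0]=\omega(D)$.

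Since $D'$ is exact in negative degrees, the module of cycles $Z$ is a direct summand of $D_0'$, and its annihilator is the image of $d_0^*$. The identity $h_0'd_1=\pm d_0^*h_1'$ shows that $h_0'$ maps the boundaries onto this annihilator. Choose a submodule $P$ of the boundaries that maps isomorphically onto it. Then $P\subset Z=P^\perp$, and $P$ pairs perfectly with $D_0'/Z$. Hence $h_0'$ is the sum of a hyperbolic form and the induced form on $Z/P$. As $Z/P$ surjects onto $H_0(D')$, we get $[h_0']=\omega(D')$. This proves the claim.

Now let $C$ be the complex of $M\sqcup-M$, and let $D$ be a connective null-cobordism of $C$. Let $D_u$ be $D$ with its boundary identification twisted by $u\sqcup\operatorname{id}$. A twisted double is cobordant to the corresponding mapping torus [R3, Chapter 30]. So $D\cup_C-D_u$ is cobordant to a nonsingular form $x$ that represents $\pm\sigma(T_u)$. The claim, applied to $D$ and $D_u\oplus x$, gives $\omega(D)=\omega(D)+[x]$. ∎

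We can now prove the main theorem. Put
$$\mathcal I_n(G)=\partial\operatorname{Ind}\big(\mathcal A_{n+1}(G)\big)\subset\mathcal K_n(G).$$

**Theorem 4.2.** *Let $G$ be finitely presented and $n\ge5$.*

1. *For every topological $n$-manifold $M$ and every map $c\colon M\to BG$, the homomorphism*
$$\rho_G\colon\mathcal S(M)\to\mathcal K_n(G)/\mathcal I_n(G)$$
*takes the same value on any two homotopy equivalences $f,f'\colon N\to M$ with $cf\simeq cf'$.*
2. *No proper subspace of $\mathcal I_n(G)$ has this property. Every element of $\mathcal I_n(G)$ is a rational multiple of $\rho_G(u)$, for a self-homotopy equivalence $u$ over $BG$ of a smooth $n$-manifold with fundamental group $G$.*

*Proof.* Part (2) follows from Proposition 3.4 and Theorem 2.1.

For (1), write $f'\simeq uf$ with $cu\simeq c$. By (2.1) and additivity, $\rho_G(f')=\rho_G(f)+\rho_G(u)$. So we must show that $\rho_G(u)\in\mathcal I_n(G)$. Choose a finite complex $X\subset BG$ with fundamental group $G$ through which $T_u\to BG$ factors.

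The image of $c_*[u]$ in $\mathcal N_n(X)\otimes\mathbb Q$ is given by the difference between the images of the homology $L$-class of $M$ under $cu$ and under $c$. It therefore vanishes. By the definition of $\mathcal N_n(X)$ in [WXY, Section 3.2], there is a degree one normal map $F\colon V\to V'$ over $X$ whose boundary is the disjoint union of $r>0$ copies of $u$ and an infinitesimally controlled homotopy equivalence. The surgery obstruction $y$ of $F$ satisfies $\mathscr S(y)=r\,c_*[u]$, and $\operatorname{Ind}(y)$ is the signature of $V'\cup_F-V$.

Reglue the $r$ copies of $M$ by the identity instead of $u$, inserting the homotopy $cu\simeq c$ along a collar. This changes the Poincaré bordism class over $X$ by $\pm r[T_u]$. The new space is glued from manifolds by an infinitesimally controlled equivalence, so its signature is in the image of assembly [WXY, Appendix B.2]. Hence
$$k_nr\,\rho_G(u)=\partial\operatorname{Ind}(y)=\pm r\,\partial\operatorname{Ind}\sigma(T_u).$$
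This lies in $\mathcal I_n(G)$ by Lemma 4.1. ∎

The second assertion of the next corollary is the bound of Chang and Weinberger [CW].

**Corollary 4.3.** *Let $\Gamma=\pi_1M$ and $x\in\mathcal L_{n+1}(\Gamma)$. If $\mathscr S(x)$ vanishes in $\widetilde{\mathcal S}_{geom}(M)\otimes\mathbb Q$, then $\partial\operatorname{Ind}(x)\in\mathcal I_n(\Gamma\rtimes F)$ for some action on $\Gamma$ of a finitely generated free group $F$. If $n=4k-1$ and $\Gamma$ has torsion, then $\widetilde{\mathcal S}_{geom}(M)$ has rank at least one.*

*Proof.* The vanishing involves finitely many self-equivalences $u_i$. As in [WXY], form $G=\Gamma\rtimes F$ so that their actions on $\Gamma$ become inner. Then $cu_i\simeq c$ for the natural map $c\colon M\to BG$, and Theorem 4.2 applies.

Let $\delta$ be the canonical trace on $C^*G$ minus the augmentation. It vanishes on the image of assembly [WY, proof of Theorem 2.3]. The functional $\delta\circ\operatorname{Ind}$ is the $L^2$-signature minus the ordinary signature. Both signatures are isometry invariants of singular forms, so it also vanishes on absorbed classes. But $\delta(p_\gamma)\ne0$ for $\gamma\ne1$. Thus $\mathscr S\langle p_\gamma\rangle$ is nonzero in $\widetilde{\mathcal S}_{geom}(M)\otimes\mathbb Q$. ∎

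## 5 Absorbed classes from finite subgroups

In this section we construct an absorbed class that relates torsion elements of two different orders.

Let $K$ be a finite group and $x\in\mathcal L_0(K)$, with $\operatorname{ch}(x)=\sum x_\gamma\gamma$. Define
$$o(x)=\sum_\gamma x_\gamma[\operatorname{ord}\gamma],$$
a formal combination of symbols $[1],[2],\dots$. It is unchanged by induction to a larger finite group.

### 5.1 A solvable group

Fix distinct primes $p,r,\ell$. Let $\mathbb F$ be a finite field of characteristic $\ell$ such that $\mathbb F^\times$ has a subgroup $C$ of order $p$. Put
$$\Lambda=\mathbb F[z,z^{-1},(1-z)^{-1}],\qquad U=\langle z,1-z\rangle\cong\mathbb Z^2.$$
The group $\Lambda\rtimes(C\times U)$ acts on $\Lambda$ by affine maps. Write $\tau_\lambda$ for translation by $\lambda$. Let $t$ and $s$ be multiplication by $z$ and by $z^{-1}-1$, respectively.

Let $I_0\subset\Lambda$ consist of the functions that vanish at $0$, and $I_\infty\subset\Lambda$ of those that are regular at $\infty$. Let $\mathcal B_i$ be the set of additive cosets of $z^iI_0$ together with those of $z^iI_\infty$, and put $\mathcal B=\bigsqcup_{i\in\mathbb Z}\mathcal B_i$. Define
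$$G=G_{p,r,\ell}=\Big(\bigoplus_{\mathcal B}\mathbb Z/r\Big)\rtimes\big(\Lambda\rtimes(C\times U)\big).$$
We call the summands $\mathbb Z/r$ *lamps*. The group $G$ is finitely generated and solvable. It has solvable word problem, since equality of cosets is decided by valuations. Its torsion elements form the locally finite kernel $G^{\rm tor}$ of $G\to U$, and their orders divide $pr\ell$.

In $R=\mathbb QG$, put $q_i=\operatorname{av}\{\tau_{\alpha z^i}:\alpha\in\mathbb F\}$ and $P_i=1-q_i$. Then $tq_0=q_1t$.

Let $K_0$ be generated by the translations $\tau_\alpha$ and the lamps at $\alpha+I_0$, for $\alpha\in\mathbb F$. Let $K_1$ be generated by the $\tau_{\alpha z}$ and the lamps at $\alpha z+I_\infty$. Both are copies of $\mathbb Z/r\wr\mathbb F$, and they commute because $z\in I_0$ and $1\in I_\infty$. Put $K=(K_0\times K_1)\rtimes C$.

Within $\mathbb QK_i$, let $\pi_\alpha$ be the average of the lamp indexed by $\alpha$, and set
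$$f_i=(1-\pi_0)\prod_{\alpha\ne0}\pi_\alpha,\qquad e_i=\kappa^{-1}P_if_iP_i,\qquad\kappa=1-|\mathbb F|^{-1}.$$
The conjugates of $f_i$ by the translations in $K_i$ are mutually orthogonal, so $f_iP_if_i=\kappa f_i$. Hence $e_i$ is a projection with $e_i\le P_i$, and $v_i=P_if_i$ satisfies
$$v_iv_i^*=\kappa e_i,\qquad v_i^*v_i=\kappa f_i.\tag{5.1}$$
All these elements are invariant under the action of $\mathbb F^\times$ on $K_i$. In particular they commute with $C$.

### 5.2 A self-similar form

Put $a=2P_0-3e_0$ and $b=2P_1-3e_1$. Consider the hermitian form
$$w=\begin{pmatrix}a+b&(1+t^{-1})q_1\\q_1(1+t)&0\end{pmatrix}\quad\text{on }R\oplus q_1R.$$
Its augmentation is $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$, so $w$ and all its orthogonal summands are admissible. Define also
$$w_0=\begin{pmatrix}(t^{-1}at+b)q_0&q_0(1+t^{-1})q_0q_1\\q_0q_1(1+t)q_0&0\end{pmatrix}\quad\text{on }q_0R\oplus q_0q_1R,$$
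and let $x$ be the form $a+b$ on $P_0P_1R$.

As motivation only, one may picture $w$ as a sum of paths of all lengths, with weights $a$ and $b$ at their ends. Shortening every path by one step gives $w_0$ and releases $x$. The next two lemmas produce $w_0$ from $w$ in two different ways.

**Lemma 5.1.** *The form $w$ is isometric to the sum of $w_0$, $x$ and a hyperbolic form, compatibly with left multiplication by $C$.*

*Proof.* Decompose a vector $(\xi,\eta)$ as
$$\xi=\xi_0+\xi_1+\xi_2\in q_0R\oplus P_0q_1R\oplus P_0P_1R,\qquad\eta=\eta_0+\eta_1\in q_0q_1R\oplus P_0q_1R.$$
Write $\{y\}=y+y^*$. The elements $a$ and $b$ commute with $q_0$ and $q_1$, and $aq_0=bq_1=0$. So the value of $w$ on $(\xi,\eta)$ is
$$\xi_0^*b\xi_0+\xi_1^*a\xi_1+\xi_2^*(a+b)\xi_2+\{\eta_0^*(1+t)\xi_0\}+\{\eta_1^*(\xi_1+P_0t\xi_0)\}.$$
Make the invertible substitution
$$\zeta=\xi_1+P_0t\xi_0,\qquad\eta'=\eta_1+\tfrac12a\zeta-at\xi_0,$$
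where both new variables lie in $P_0q_1R$. The value becomes
$$\xi_0^*(t^{-1}at+b)\xi_0+\{\eta_0^*(1+t)\xi_0\}+\xi_2^*(a+b)\xi_2+\{\eta'^*\zeta\}.$$
Every element used commutes with $C$. ∎

Left multiplication by $s$ is a $C$-equivariant isometry from $w$ to $w'=sws^{-1}$.

**Lemma 5.2.** *The entries of $w'$ commute with the constant translations $\tau_\alpha$, $\alpha\in\mathbb F$, and $q_0w'=w_0$.*

*Proof.* Put $q'=sq_1s^{-1}=\operatorname{av}\{\tau_{\alpha(1-z)}:\alpha\in\mathbb F\}$. Then $q_0q'=q_0q_1$, and
$$q't\tau_\alpha=q'\tau_{\alpha z}t=\tau_\alpha q't.$$
This deals with the off-diagonal entry $q'(1+t)$.

The lamps in $sK_0s^{-1}$ and in $t^{-1}K_0t$ sit at cosets of $z^{-1}I_0$, and those in $sK_1s^{-1}$ sit at cosets of $I_\infty$. Both of these subgroups of $\Lambda$ contain the constants. So all three groups commute with every $\tau_\alpha$.

On the generators of $K_0$ we have
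$$s(\alpha+I_0)=t^{-1}(\alpha+I_0),\qquad s\tau_\alpha s^{-1}=(t^{-1}\tau_\alpha t)\,\tau_{-\alpha}.$$
Hence $sas^{-1}q_0=t^{-1}at\,q_0$. On the generators of $K_1$ we have
$$s(\alpha z+I_\infty)=-\alpha z+I_\infty,\qquad s\tau_{\alpha z}s^{-1}=\tau_{-\alpha z}\tau_\alpha.$$
So, after multiplication by $q_0$, conjugation by $s$ acts on $K_1$ as $-1\in\mathbb F^\times$ does. This fixes $b$, and therefore $sbs^{-1}q_0=bq_0$. ∎

**Proposition 5.3.** *There is a class $\theta\in\mathcal L_0(K)$ with $o(\theta)=[p]-[pr]$ whose image in $\mathcal L_0(G)$ lies in $\mathcal A^{\rm ad}(G)$.*

*Proof.* Let $\varepsilon=\operatorname{av}(C)$, and let $y$ be $1$ or $\varepsilon$. The two lemmas give, in $W^{\rm ad}(G)$,
$$[yw_0]+[yx]=[yw]=[yw']=[yw_0]+[yP_0w'].$$
Thus $[yx]=[yP_0w']$.

The finite group $\mathbb F\rtimes C$ acts on $w'$ by isometries. Tensoring with $w'$ therefore defines a linear map $\mathcal L_0(\mathbb F\rtimes C)\to W^{\rm ad}(G)$, which sends $\langle e\rangle$ to $[ew']$. For $1\ne c\in C$, every $c\tau_\alpha$ is conjugate to $c$ in $\mathbb F\rtimes C$. Hence
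$$\operatorname{ch}\big(p\langle\varepsilon P_0\rangle-\langle P_0\rangle\big)=\sum_{c\ne1}cP_0=0.$$
It follows that $p[\varepsilon x]-[x]=0$ in $W^{\rm ad}(G)$.

The forms $x$ and $\varepsilon x$ are induced from $K$. The projections $e_0$ and $e_1$ cut $P_0P_1$ into four pieces, on which $a+b$ equals $4,1,1,-2$, the last piece being $e_0e_1$. So both forms are nonsingular, and the class $\theta'=p[\varepsilon x]-[x]\in\mathcal L_0(K)$ satisfies
$$\operatorname{ch}(\theta')=\sum_{c\ne1}c\,(P_0P_1-2e_0e_1)=-2\sum_{c\ne1}cf_0f_1.$$
Here $cP_0P_1$ is a combination of conjugates of $c$ whose coefficients sum to zero, and we have used (5.1).

The element $f_0f_1$ is supported on lamp configurations $j$, and its coefficients sum to zero. The order of $cj$ is $p$ if the sum of $j$ over each $C$-orbit vanishes, and is $pr$ otherwise. In the first case, which includes $j=0$, the configuration $j$ vanishes at the two fixed lamps. Its coefficient in $f_0f_1$ is then positive. Hence $o(\theta')$ is a negative rational multiple of $[p]-[pr]$, and we rescale. ∎

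## 6 A finitely presented group with a small $L$-group

In this section we embed the groups of Section 5 in a group whose $L$-theory sees only the orders of torsion elements.

Let $m$ be squarefree with at least three prime factors. For each ordered pair of distinct primes $p,r$ dividing $m$, choose a third prime $\ell$ dividing $m$, and put $G_{p,r}=G_{p,r,\ell}\times\mathbb Z/m$. Let $\mathcal D$ be the rational vector space with basis $[d]$, $d\mid m$.

**Proposition 6.1.** *There is a finitely presented group $\Gamma$ containing every $G_{p,r}$, with the following properties.*

1. *$\Gamma$ is coarsely embeddable into Hilbert space.*
2. *The orders of the torsion elements of $\Gamma$ are exactly the divisors of $m$.*
3. *There is a linear surjection $\iota\colon\mathcal D\to\mathcal L_0(\Gamma)$ such that every class $x$ from a finite subgroup of $\Gamma$ has image $\iota(o(x))$.*

*Proof.* For any group $A$, put
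$$\mathcal H_j(A)=H_j(A;\mathbb Q[\text{torsion elements}])=\bigoplus_{(\gamma)}H_j(Z_A(\gamma);\mathbb Q),$$
where $A$ acts by conjugation. Let $\mathcal H_j'(A)$ be the sum of the terms with $\gamma\ne1$. Both have Mayer–Vietoris sequences for graphs of groups, because a torsion element has a contractible fixed set in the Bass–Serre tree.

Let $B$ be Higman's four-generator group. It is finitely presented, torsion-free and acyclic [DV]. It is built from $\mathbb Z$ by HNN extensions and amalgams, and it contains a free group of rank two.

*Step 1: removing second homology.* Let $G=G_{p,r,\ell}$. We claim that a conjugacy class of $G^{\rm tor}$ with finite $U$-orbit meets $C$. Let $\gamma$ lie in such a class, with image $\tau_\lambda c$ in $\Lambda\rtimes C$. If $c=1$, finiteness of the orbit forces $\lambda=0$. If $c\ne1$, we can conjugate to make $\lambda=0$. So $\gamma=jc$ for a lamp configuration $j$.

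Each $\mathcal B_i$ is $G^{\rm tor}$-invariant, and $t\mathcal B_i=\mathcal B_{i+1}$. Erasing the lamps on those $\mathcal B_i$ that miss the support of $j$ is thus an endomorphism of $G^{\rm tor}$. It fixes $\gamma$ and sends $t^i\gamma t^{-i}$ to $c$ for all large $i$. Some of these elements are conjugate to $\gamma$ in $G^{\rm tor}$, which proves the claim.

As $G^{\rm tor}\times\mathbb Z/m$ is locally finite, $\mathcal H_*(G_{p,r})$ is the homology of $U$ with coefficients in the permutation module on its conjugacy classes. This vanishes above degree two, and by the claim it has dimension $pm$ in degree two. The subgroup $E=U\times C\times\mathbb Z/m$ is a retract of $G_{p,r}$. So $\mathcal H_j(E)\to\mathcal H_j(G_{p,r})$ is injective for all $j$, and bijective for $j\ge2$. Embed $U$ in $B\times B$ and form
$$G_{p,r}*_E(B\times B\times C\times\mathbb Z/m).$$
This group has $\mathcal H_j=0$ for $j\ge2$.

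*Step 2: conjugating torsion elements.* Take the free product of these amalgams. For each pair of elements of the same finite order in $\bigcup G_{p,r}$, add a stable letter that conjugates one to the other. The edge groups are finite, so $\mathcal H_j$ still vanishes for $j\ge2$. The result is recursively presented, since each $G_{p,r}$ has solvable word problem and torsion of exponent $m$.

Embed it in a two-generator recursively presented group $Q=F/\mathcal R$, with $F$ free of rank two, by the Higman–Neumann–Neumann construction [LS, IV.3]. That construction takes a free product with a free group and then an HNN extension over a free subgroup. So $\mathcal H_j'(Q)=0$ for $j\ge2$, and $H_j(Q;\mathbb Q)=0$ for $j\ge3$.

*Step 3: finite presentation.* By Higman's theorem [LS, IV.7], $Q$ embeds in a finitely presented group $F'/\mathcal R'$. After adding generators, $F$ is a free factor of $F'$ and $F\cap\mathcal R'=\mathcal R$. The fibre product $\Delta=\{(v,v'):v^{-1}v'\in\mathcal R'\}$ is finitely generated. Hence
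$$H=\langle F'\times F',\,y\mid[y,\Delta]=1\rangle$$
is finitely presented, torsion-free, and of cohomological dimension at most three. Identify $F$ with $F\times1$. Since $F\cap\Delta=\mathcal R$, Britton's lemma shows that $D=\langle F,yFy^{-1}\rangle$ is the amalgam $F*_{\mathcal R}F$. It has cohomological dimension at most two.

Embed $F$ in $B$ and put $H'=H*_F(B\times Q)$. Write $\bar v$ for the image of $v\in F$ in $Q$. Define $\psi\colon D\to H'$ by
$$\psi(v)=(v,\bar v)\in B\times Q,\qquad\psi(yvy^{-1})=yvy^{-1}.$$
The two formulas agree on $\mathcal R$. The map $\psi$ is injective, because killing $Q$ turns it into the inclusion of $D$ in $H*_FB$. Let $\Gamma$ be the HNN extension of $H'$ along $\psi$.

The evident presentation of $\Gamma$ is finite apart from the relators of $Q$, and these are redundant. Indeed, for $v\in\mathcal R$ the relations of $H$ give $v=yvy^{-1}$. Conjugating by the last stable letter gives $v\bar v=yvy^{-1}$, where $\bar v$ is now the corresponding word in the generators of $Q$. So $\bar v=1$.

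*Step 4: the three properties.* Every torsion element of $\Gamma$ is conjugate into some $G_{p,r}$. This gives (2), and shows that elements of equal finite order are conjugate.

Amenable groups are coarsely embeddable. The property passes to direct products, amalgams, HNN extensions and increasing unions [DG]. This gives (1).

The Mayer–Vietoris sequences and the acyclicity of $B$ give
$$\mathcal H_j'(\Gamma)=0\quad(j\ge2),\qquad H_j(\Gamma;\mathbb Q)=0\quad(j\ge4).\tag{6.1}$$
Let $\mathcal C_0$ be the smallest class of groups that contains the finite groups, is closed under directed unions, and contains every group acting on a tree with stabilizers in $\mathcal C_0$. By induction it is closed under subgroups and finite direct products. So $\Gamma\in\mathcal C_0$. For such groups the $L$-theory assembly map for the family of finite subgroups is a rational isomorphism [BL, Theorem 0.13].

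By Lück's Chern character [Lü], $\mathcal L_0(\Gamma)$ is then a sum of quotients of the spaces $H_j(Z_\Gamma(S);\mathbb Q)\otimes\mathcal L_{-j}(S)$, with $S$ finite cyclic. The terms with $j=0$ are induced from $S$. The terms with $j>0$ vanish by (6.1), since $\mathcal L_{-j}(S)=0$ for odd $j$ and $\mathcal L_{-2}(1)=0$. So $\mathcal L_0(\Gamma)$ is spanned by classes from finite cyclic subgroups.

Every automorphism of a finite cyclic subgroup $S$ is induced by conjugation in $\Gamma$. A class in $\mathcal L_0(S)$ therefore has the same image, and the same value of $o$, as its average over $\operatorname{Aut}(S)$. That average is a rational combination of the classes $\langle p_\gamma\rangle$, $\gamma\in S$. By Artin induction, a class from any finite subgroup can be replaced by such a combination in the same way.

The image of $\langle p_\gamma\rangle$ depends only on the order of $\gamma$. The vectors $o\langle p_\gamma\rangle$, one for each order, form a basis of $\mathcal D$. Setting $\iota(o\langle p_\gamma\rangle)=\langle p_\gamma\rangle$ proves (3). ∎

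**Corollary 6.2.** *For every divisor $d>1$ of $m$, the class $\iota([d]-[m])$ lies in $\mathcal A^{\rm ad}(\Gamma)$.*

*Proof.* For $\gamma\in\mathbb Z/m$, multiplication by the central projection $p_\gamma$ preserves $\mathcal A^{\rm ad}(G_{p,r})$. Apply it to the class $\theta$ of Proposition 5.3. With the product $[d][d']=[\operatorname{lcm}(d,d')]$, we have
$$o(p_\gamma\theta)=([p]-[pr])\,o\langle p_\gamma\rangle.$$
The vectors $o\langle p_\gamma\rangle$ span $\mathcal D$, so $\iota\big(([p]-[pr])[d]\big)\in\mathcal A^{\rm ad}(\Gamma)$ for all $d\mid m$. When $p\mid d$ and $r\nmid d$, this class is $\iota([d]-[dr])$. Now add the missing primes to $d$ one at a time. ∎

## 7 Reduced structure groups

In this section we combine the preceding results to compute the ranks of both reduced structure groups.

**Theorem 7.1.** *For every $s\ge3$ there is a finitely presented group $\Gamma$, coarsely embeddable into Hilbert space and with $N_{\rm fin}(\Gamma)=2^s-1$, that has the following property. For every $k\ge2$ there is a closed oriented smooth manifold $M$ of dimension $4k-1$, with $\pi_1M=\Gamma$, such that:*

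1. *$\mathcal S(M)$ and $\widetilde{\mathcal S}_{alg}(M)$ have rank $2^s-1$;*
2. *$\widetilde{\mathcal S}_{geom}(M)$ has rank one;*
3. *$M$ has $2^s-2$ self-homotopy equivalences that induce the identity on $\Gamma$ and whose higher rho invariants are linearly independent in $\mathcal K_{4k-1}(\Gamma)$.*

*Proof.* Let $m$ be a product of $s$ distinct primes, and take $\Gamma$ from Proposition 6.1. Apply Proposition 3.4 to the classes $\iota([d]-[m])$ of Corollary 6.2, for the divisors $1<d<m$. We obtain a manifold $M$ and self-homotopy equivalences $u_d$ such that $[u_d]$ is rationally a positive multiple of $\mathscr S\iota([d]-[m])$.

Since $H^{4i}(M;\mathbb Q)=0$ for $i>0$, the normal invariants of $M$ vanish rationally. So $\mathscr S\iota\colon\mathcal D\to\mathcal S(M)\otimes\mathbb Q$ is surjective. It kills $[1]$, because $L_{4k}(\mathbb Z)$ acts trivially on topological structures. Hence $\mathcal S(M)$ has rank at most $2^s-1$. Theorem 2.2 now gives (1), and the classes $\mathscr S\iota[d]$ with $d>1$ form a basis of $\mathcal S(M)\otimes\mathbb Q$.

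By Theorems 2.1 and 2.2, the image of $\rho_\Gamma$ has rank $2^s-1$. So $\rho_\Gamma$ is rationally injective, and (3) follows.

Each $[u_d]=[u_d\circ\operatorname{id}]-[\operatorname{id}]$ vanishes in $\widetilde{\mathcal S}_{geom}(M)$. That group therefore has rank at most one, and by Corollary 4.3 its rank is exactly one. ∎

**Remark 7.2.** Coarsely embeddable groups are strongly finitely embeddable in the sense of [WXY, Section 8]. So the hypothesis under which the bound $N_{\rm fin}(\Gamma)$ was proved there for $\widetilde{\mathcal S}_{alg}(M)$ does not give it for $\widetilde{\mathcal S}_{geom}(M)$. By [WY, Theorem 3.9], our groups $\Gamma$ cannot be residually finite.
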